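# Stable divisorial gonality is NP-complete for sixteen chips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, van der Wegen and van der Zanden proved that deciding whether a graph has stable divisorial gonality at most $k$ is NP-complete when $k$ is part of the input. We prove that the problem is NP-complete for every *fixed* $k\ge16$, so it is not in XP unless P = NP. We also show that exponentially many subdivisions can be necessary to attain the stable divisorial gonality. These results answer two of their questions. Finally, we reduce their upper bound on the number of subdivisions from $m^{O(mn)}$ to $m^{O(m)}$.

## 1. Introduction

Graphs are finite, connected and loopless, and may have parallel edges. The *divisorial gonality* $\operatorname{dgon}(G)$ is the least number of chips in a configuration from which every vertex can be reached by chip-firing [1, 2]. The *stable divisorial gonality* $\operatorname{sdgon}(G)$ is the minimum of $\operatorname{dgon}(H)$ over all subdivisions $H$ of $G$. We call a subdivision *optimal* if it attains this minimum.

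### Previous results

- Computing $\operatorname{sdgon}$ is NP-hard, by the reduction of Gijswijt, Smit and van der Wegen [8]. Morrison and Tolley [10] proved hardness for gonalities of higher rank. In these reductions the number of chips grows with the input.
- Bodlaender, van der Wegen and van der Zanden [5] proved that deciding $\operatorname{sdgon}(G)\le k$ is in NP, and hence NP-complete. For a graph with $n$ vertices, $m$ edges and stable divisorial gonality $k$, their preprint gives an optimal subdivision of size $m^{O(km^2)}$. The journal version gives $m^{O(mn)}$.
- Deciding $\operatorname{sdgon}(G)\le2$ takes polynomial time [4]. So does deciding $\operatorname{dgon}(G)\le k$ for each fixed $k$ (see [3, 5]).

The authors of [5] ask whether stable divisorial gonality is in XP, or even fixed-parameter tractable, or whether it is NP-complete for some constant $k$. They also ask whether polynomially many subdivisions always suffice. To our knowledge these questions have remained open.

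### New results

**Theorem 1.** For every fixed $k\ge16$, deciding whether $\operatorname{sdgon}(G)\le k$ is NP-complete, even for simple graphs of maximum degree $O(k)$.

Thus, unless P = NP, stable divisorial gonality is not in XP, in contrast to divisorial gonality. It is also NP-hard to approximate within any factor smaller than $17/16$.

**Theorem 2.** For every $n\ge1$ there is a simple graph with $O(n)$ edges and stable divisorial gonality $16$, all of whose optimal subdivisions have at least $2^n$ vertices.

**Theorem 3.** Every graph with $m\ge2$ edges and stable divisorial gonality $k$ has an optimal subdivision with at most
$$(m+k)\bigl(k\sqrt{m+k}\bigr)^{m+k}=m^{O(m)}$$
edges.

The worst-case size of a smallest optimal subdivision therefore lies between $2^{\Omega(m)}$ and $2^{O(m\log m)}$. We do not settle the complexity for $3\le k\le15$.

### Outline

Our reduction stores numbers in edge lengths. We build a ring-shaped graph in which sixteen chips can travel as four groups of four. Three groups can be placed anywhere on the ring, with the fourth compensating elsewhere. Requiring the three groups to merge on single vertices forces neighbouring edge lengths to stay equal, double or halve, with a free choice at prescribed places. Two arcs of the ring must have the same total length, and this equation encodes Subset Sum.

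## 2. Preliminaries

A *divisor* on a graph $H$ is an integer combination of vertices. Its *degree* is the sum of its coefficients. It is *effective* if all coefficients are nonnegative. For $f:V(H)\to\mathbb R$ put
$$\Delta f(v)=\sum_{uv\in E(H)}\bigl(f(v)-f(u)\bigr).$$
We call $f(v)-f(u)$ the *flow* along the edge from $u$ to $v$, so $\Delta f(v)$ is the net inflow at $v$. We have
$$\sum_v f(v)\Delta g(v)=\sum_{uv\in E(H)}(f(v)-f(u))(g(v)-g(u))=\sum_v g(v)\Delta f(v).\tag{1}$$

Write $D\sim D'$ if $D'=D+\Delta f$ for an integer-valued $f$. For effective divisors this is the same as equivalence by chip-firing [6]. A divisor *reaches* $v$ if it is equivalent to some $E\ge v$. Then $\operatorname{dgon}(H)$ is the least degree of a divisor that reaches every vertex.

In a subdivision $H$ of $G$, the *length* of an edge of $G$ is the length of the path replacing it. If $\Delta f\ge0$ at the interior vertices of this path, then $f$ is concave along it. If $\Delta f=0$ there, the flow along the path is constant, and we call it the flow on that edge of $G$.

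We use two results of van Dobben de Bruyn and Gijswijt [6].

**(F1)** Divisorial gonality is at least treewidth. In particular, a graph containing a subdivision of $K_{j+1}$ has divisorial gonality at least $j$.

**(F2)** If a divisor on a subdivision $H$ of $G$ reaches every vertex of $G$, then it reaches every vertex of $H$.

We also use four standard elementary facts.

**(F3)** A function is determined by its Laplacian up to a constant. So if $D-D'=\Delta\psi$ for a real-valued $\psi$, then $D\sim D'$ if and only if all flows of $\psi$ are integers.

**(F4)** If $f'\le f$ and $f'(v)=f(v)$, then $\Delta f'(v)\ge\Delta f(v)$. Hence, for any divisor $B$, the set of functions satisfying $\Delta f\ge B$ is closed under pointwise minimum.

**(F5)** Suppose $\Delta f\le0$ at all vertices other than $a$. If a path avoiding $a$ joins $v$ to a vertex with $\Delta f<0$, then $f(v)<f(a)$.

Indeed, if $f$ is maximal at a vertex other than $a$, then $\Delta f=0$ there and $f$ is maximal at all its neighbours. So $f$ is maximal at $a$ and not at $v$.

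**(F6)** If $E$ and $E+\Delta f$ are effective of degree $k$, then for every $c$ the total flow from $\{f\le c\}$ to $\{f>c\}$ is at most $k$.

This follows by summing $E+\Delta f\ge0$ over $\{f\le c\}$.

## 3. Demands

Let $\delta$ assign a positive integer *demand* to every vertex of $G$. A divisor on a subdivision of $G$ *meets the demand at $v$* if it is equivalent to some $E\ge\delta(v)v$.

Let $G^\delta$ be obtained by attaching to each vertex $v$ a copy of $K_{\delta(v)+1}$ that shares only $v$ with the rest of the graph. A similar use of pendant gadgets occurs in an example of Luo; see [8, §5.2].

**Lemma 4.** Let $H$ be a subdivision of $G$.

(a) If $H$ extends to a subdivision $H'$ of $G^\delta$ with $\operatorname{dgon}(H')\le k$, then some divisor of degree $k$ on $H$ meets all demands.

(b) If a divisor of degree $k$ on $H$ meets all demands, then attaching the unsubdivided cliques to $H$ gives a graph of divisorial gonality at most $k$.

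*Proof.* (a) Take a divisor $D$ of degree $k$ on $H'$ that reaches every vertex. Let $\pi$ be the map on divisors that moves all chips in each subdivided clique to its attachment vertex. Since $\pi(\Delta f)=\Delta_H(f|_H)$, this map preserves equivalence. We show that $\pi(D)$ meets all demands.

Fix $v\in V(G)$, and let $B$ be the subdivided clique at $v$, including $v$. Choose an effective $E\sim D$ with as many chips on $B$ as possible. For $x\in V(B)$, take an integer-valued $f$ with $E+\Delta f\ge x$. Write $f=f_1+f_2$, where $f_1$ equals $f$ on $B$ and equals $f(v)$ elsewhere.

The divisor $\Delta f_2$ vanishes on $B-v$ and equals $\Delta f$ outside $B$. If $\Delta f_2(v)>0$, then $E+\Delta f_2$ would be effective with more chips on $B$. Hence $\Delta f_2(v)\le0$, and so
$$E|_B+\Delta_B(f|_B)\ge x.$$
Thus $E|_B$ reaches every vertex in the graph $B$. By (F1) its degree is at least $\delta(v)$, so $\pi(E)\ge\delta(v)v$.

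(b) Bring $\delta(v)$ chips to $v$, and then fire all vertices except the $\delta(v)$ new vertices of its clique. This reaches those vertices. Now apply (F2). ∎

## 4. An arithmetic problem

Consider words over the alphabet $\{\mathtt 0,+,-,*\}$. A *run* of a word of length $p$ is a sequence of *heights* $h_0=1,h_1,\dots,h_p$ obeying the following table. The *cost* of the run is the sum of the costs of its steps.

| letter $j$ | $h_j/h_{j-1}$ | cost of step $j$ |
|---|---|---|
| $\mathtt 0$ | $1$ | $h_j$ |
| $+$ | $2$ | $h_j+\min(h_{j-1},h_j)$ |
| $-$ | $1/2$ | $h_j+\min(h_{j-1},h_j)$ |
| $*$ | $2$ or $1/2$ | $h_j+\min(h_{j-1},h_j)$ |

**Lemma 5.** It is NP-hard to decide whether two given words have runs of equal cost.

*Proof.* We first encode constants. For $e\ge0$, the word $+^e-^e$ returns to height $1$ and costs $5(2^e-1)$. Given an integer $N\ge0$, choose $e$ maximal with $5(2^e-1)\le N$. The remainder is less than $5\cdot2^e$. We can add it to the cost by inserting at most four letters $\mathtt 0$ at height $2^e$ and at most one at each lower height.

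Call the resulting word $[N]$. It has length $O(\log(N+2))$ and contains no $*$. When entered at height $h$, it costs $hN$ and ends at height $h$.

We reduce from Subset Sum [9]. Let $a_1,\dots,a_r$ and the target $b$ be nonnegative integers in binary. By appending zeros, assume that $r$ is positive and even. Put $n=2r$ and $a_{r+1}=\dots=a_n=0$. The instance is positive if and only if some $I\subseteq\{1,\dots,n\}$ has $|I|=r$ and $\sum_{i\in I}a_i=b$.

Put $A_i=na_i$. Since $5\bigl||I|-r\bigr|\le5r<3n$, these two conditions on $I$ are together equivalent to
$$\sum_{i\in I}(5+3A_i)=5r+3nb.\tag{2}$$
Define the integers
$$N_0=\frac12\sum_{i=1}^n(5+A_i)+\frac{5r+3nb}{2},\qquad \Omega=1+2\Bigl(N_0+4^n\bigl(5n+\sum_iA_i\bigr)\Bigr),$$
and the words
$$w={*}[A_1]{*}[\Omega]\ \ {*}[A_2]{*}[\Omega^2]\ \cdots\ {*}[A_n]{*}[\Omega^n],\qquad w'=\Bigl[N_0+\sum_{i=1}^n\Omega^i\Bigr].$$
They can be constructed in polynomial time.

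In a run of $w$, let $y_i$ be the height at which the block $[\Omega^i]$ is entered. All heights immediately before or after a letter $*$ are at most $4^n$. The cost is therefore $\sum_i y_i\Omega^i+R$, where $0\le R\le4^n(4n+\sum_iA_i)$.

Suppose this equals the cost of $w'$. We claim that all $y_i=1$. Otherwise let $j$ be the largest index with $y_j\ne1$. Heights are powers of two, so $|y_j-1|\ge1/2$. This gives the contradiction
$$\Omega^j/2\le n4^n\Omega^{j-1}+R+N_0<\Omega^j/2.$$

In a run with all $y_i=1$, each factor ${*}[A_i]{*}$ independently does one of two things. It halves and then doubles, at cost $(5+A_i)/2$, or it doubles and then halves, at cost $5+2A_i$. The second option costs $(5+3A_i)/2$ more. So the run has the cost of $w'$ exactly when the set $I$ of indices using the second option satisfies (2). ∎

## 5. The ring

### 5.1 Construction

We use the following pieces.

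- A *short rail* is a single vertex. A *long rail* is two vertices joined by two parallel edges. Each rail has a *first* and a *last* vertex, which coincide for a short rail.
- A *cell* consists of two disjoint rails. In a cell of type $P$ both are long. In a cell of type $Q$ one is long and one is short.
- A *joint* $J_\rho$ is two vertices joined by $\rho$ parallel edges, called *rungs*.

The *arm* of a word is the sequence of pieces consisting of $P$ followed by the translations of its letters:
$$\mathtt 0\mapsto J_2P,\qquad +\mapsto J_2QJ_1P,\qquad -\mapsto J_1QJ_2P,\qquad *\mapsto J_1QJ_1P.$$

Given words $w,w'$, list the arm of $w$ in reverse, then a *central joint* $J_4$, then the arm of $w'$. This list alternates between cells and joints. Form $G=G(w,w')$ from these pieces and three new vertices $s,t,t'$ as follows.

1. Join both vertices of each joint to the last vertex of each rail in the preceding cell, and to the first vertex of each rail in the following cell. This adds eight edges per joint.
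2. Join $s$ by two parallel edges to the first vertex of each rail in the first cell.
3. Join the last vertex of each rail in the last cell by two parallel edges to $t$.
4. Add four parallel edges $tt'$ and four parallel edges $t's$.

Direct all edges other than rungs around the ring, from $s$ through the list to $t$, then to $t'$, and back to $s$. At each vertex the in-degree equals the out-degree. This number is $4$ at $s,t,t'$ and $2$ elsewhere.

Give demand $16$ to $s,t,t'$ and to both vertices of the central joint. Give demand $12$ to all other vertices.

**Proposition 6.**

(a) Suppose a divisor of degree $16$ on a subdivision $H$ of $G$ meets all demands. Then $w,w'$ have runs of a common cost $C$, and the edges $tt'$ have length at least $C$ in $H$.

(b) Suppose $w,w'$ have runs of equal cost. Then $G$ has a subdivision, with all lengths at least $2$, on which $16s$ meets all demands.

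We prove this in the rest of the section.

### 5.2 The demands of sixteen

Call a subdivision $H$ of $G$ *timed* if there are a positive integer $T$ and a *time* function $\tau:V(H)\to\{0,\dots,4T-1\}$ such that:

- $\tau$ is constant along each subdivided rung;
- $\tau$ increases by $1$ along every directed edge of $H$, except that the four edges entering $s$ go from time $4T-1$ to time $0$;
- $s$, the central joint, $t$ and $t'$ have times $0$, $T$, $2T$ and $3T$, respectively.

**Lemma 7.** If a divisor of degree $16$ on $H$ meets all demands, then $H$ is timed.

*Proof.* Let $c$ be a vertex of the central joint. The hypothesis gives $16s\sim16c\sim16t\sim16t'$. For $p\in\{c,t,t'\}$, take an integer-valued $g_p$ with
$$\Delta g_p=16p-16s,\qquad g_p(s)=0.$$
Put $g=g_{t'}$. All flows below are those of $g$, and they are integers. Let $K$ be the part of $H$ running from $s$ through the cells to $t$.

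*Step 1: the total flow through $K$ is $4$.* Call this flow $\Phi$, so $\Delta_K(g|_K)=\Phi t-\Phi s$. By (F5), $g(t)<g(t')$. Thus each edge $tt'$ carries positive flow, and $\Phi\ge4$. Applying (F5) to $g$ and $-g$ on $K$ gives
$$0<g(c)<g(t)<g(t').$$

By (1), $g(p)=g_p(t')$ for $p\in\{c,t,t'\}$. Let $\ell$ be the length of any of the four edges $t's$. Each $g_p$ is linear along this edge, so $\ell$ divides $g_p(t')$. Hence $g(c),g(t),g(t')$ are distinct positive multiples of $\ell$. The edge therefore carries flow $g(t')/\ell\ge3$ from $s$ to $t'$.

The total outflow at $s$ is $16$. So $\Phi=4$, and each of these four edges carries exactly $3$. They have a common length $T$, and
$$g(c)=T,\qquad g(t)=2T,\qquad g(t')=3T.$$
Each edge $tt'$ carries flow $1$.

*Step 2: every rail carries positive flow.* Consider a cell with rails $A,B$, first vertices $a^-,b^-$ and last vertices $a^+,b^+$. Let $\phi_A,\phi_B$ be the net forward flows through the rails, so $\phi_A+\phi_B=4$. Suppose $\phi_B\le0$.

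On the part of $K$ from $s$ up to $a^-,b^-$, the Laplacian of $g$ is $\phi_Aa^-+\phi_Bb^--4s$. By (F5), $g(b^-)<g(a^-)$. The same argument for $-g$ on the part from $a^+,b^+$ to $t$ gives $g(a^+)<g(b^+)$. Since $\phi_A>0$, we also have $g(a^-)\le g(a^+)$. Thus $g(b^-)<g(b^+)$. This is impossible if $B$ is short, and it contradicts $\phi_B\le0$ if $B$ is long.

*Step 3: rungs carry no flow.* Suppose a joint $\{u,v\}$ has $g(u)>g(v)$. The last vertex $p$ of each preceding rail sends positive net flow to $\{u,v\}$, so $g(p)<g(u)$. Hence $u$ receives at least $2$ from the preceding cell, and $v$ receives at most $2$.

Similarly, the first vertex $p'$ of each following rail has $g(p')>g(v)$. So $v$ sends at least $2$ to the following cell. It also sends at least $1$ along the rungs. This contradicts $\Delta g(v)=0$.

*Step 4: every directed edge in $K$ carries flow $1$.* By Steps 2 and 3, the four edges between a joint and an adjacent cell all carry positive flow. Their total is $4$, so each carries $1$. Every cell is adjacent to a joint, so every rail carries $2$. The remaining directed edges in $K$ come in parallel pairs carrying a total of $2$. Flows on parallel edges have the same sign, so each is $1$.

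Take $\tau=g$ on $K$ and along the edges $tt'$, and continue in unit steps along the edges $t's$. ∎

### 5.3 The demands of twelve are local

Let $H$ be timed. Let $\mu(v)$ be the common in- and out-degree of $v\in V(H)$. It is zero exactly at the interior vertices of rungs. For $x\in\mathbb Z/4T\mathbb Z$ put
$$W_x=\sum_{\tau(v)=x}\mu(v)\,v.$$
Exactly four edges go from each time to the next, so $\deg W_x=4$. We have $W_0=4s$, $W_{2T}=4t$ and $W_{3T}=4t'$. At the time $x$ of a joint $\{u,v\}$, we have $W_x=2u+2v$.

For any function $F$ on $\mathbb Z/4T\mathbb Z$,
$$\Delta(F\circ\tau)=\sum_x\bigl(2F(x)-F(x-1)-F(x+1)\bigr)W_x.\tag{3}$$
On a cycle, two divisors of equal degree are equivalent whenever their sums of chip positions agree modulo the length of the cycle. So (3) gives
$$W_{x_1}+W_{x_2}+W_{x_3}+W_{x_4}\sim16s\quad\text{if }x_1+x_2+x_3+x_4\equiv0\pmod{4T}.\tag{4}$$

Call $s$, $t$ and the joints *stations*.

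**Lemma 8.** Let $H$ be timed, let $z\in V(G)$ have demand $12$, and put $x=\tau(z)$. Then $16s$ meets the demand at $z$ if and only if $12z\sim3W_x$.

*Proof.* If $12z\sim3W_x$, then (4) gives $16s\sim12z+W_{-3x}$, so the demand is met.

Conversely, take an integer-valued $f$ with
$$16s+\Delta f\ge12z.\tag{5}$$
Let $\alpha$ be the largest station time less than $x$, and $\beta$ the smallest station time greater than $x$. The times $0,T,2T$ are station times different from $x$. Hence $0\le\alpha<\beta\le2T$, and the open interval $(\alpha,\beta)$ contains no multiple of $T$.

*Step 1: symmetrise at times $\alpha$ and $\beta$.* Suppose the station at time $\alpha$ is a joint $\{u,v\}$. Each of its four neighbours in $G$ is joined to $u$ and $v$ by paths of equal length. So $H$ has an automorphism $\sigma$ that exchanges $u$ and $v$, exchanges these paths in pairs, reverses the rungs of this joint, and fixes everything else. In particular it fixes $s$ and $z$.

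By (F4), we may replace $f$ by $\min(f,f\circ\sigma)$ in (5). Do the same at time $\beta$. Now $f$ takes a single value on the vertices of each of these two stations.

*Step 2: make $f$ depend only on time outside $(\alpha,\beta)$.* Put $F(y)=\min\{f(v):\tau(v)=y\}$. By (5), $f$ is concave along rungs, so this minimum is attained at a vertex with $\mu(v)>0$. Define
$$f'(v)=\begin{cases}f(v)&\text{if }\alpha<\tau(v)<\beta,\\ F(\tau(v))&\text{otherwise,}\end{cases}\qquad E=16s+\Delta f'-12z.$$
We claim that $E$ is effective.

Since $f'\le f$, (F4) gives $E(v)\ge0$ wherever $f'(v)=f(v)$. This covers all vertices with time in $(\alpha,\beta)$ and the station vertices at times $\alpha,\beta$. The other vertices at times $\alpha,\beta$ are interior to rungs, and $E=0$ there.

At a time $y\notin[\alpha,\beta]$, the computation (3) and the identity $16s=4W_0$ show that $E$ restricts to $c_yW_y$ for an integer $c_y$. Some vertex at time $y$ has $\mu(v)>0$ and $f'(v)=f(v)$, so $c_y\ge0$. This proves the claim.

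As $\deg E=4$, either $E=W_y$ for some $y\notin[\alpha,\beta]$, or all chips of $E$ have time in $[\alpha,\beta]$.

*Step 3: compute the sum of the chip times.* Apply (1) to $\tau$ and $f'$. Rungs contribute nothing. Along a directed edge, $\tau$ increases by $1$, except on the four edges entering $s$, where it increases by $1-4T$.

The flows of $f'$ on all directed edges sum to zero, because in-degrees equal out-degrees. Each of the four edges entering $s$ carries flow $F(0)-F(4T-1)$. Since $\tau(s)=0$, we obtain
$$\sum_v\tau(v)\,(12z+E)(v)=\sum_v\tau(v)\Delta f'(v)=-16T\bigl(F(0)-F(4T-1)\bigr).\tag{6}$$
So the average time of the sixteen chips of $12z+E$ is a multiple of $T$.

If all chips of $E$ had time in $[\alpha,\beta]$, this average would lie in $(\alpha,\beta)$, which is impossible. Therefore $E=W_y$, and (6) gives $3x+y\equiv0\pmod{4T}$. By (4),
$$12z+W_y\sim16s\sim3W_x+W_y.$$
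Subtract $W_y$. ∎

### 5.4 Solving the local conditions

**Lemma 9.** Let $H$ be timed. Let $z\in V(G)$ lie in a cell between stations at times $\alpha<\beta$, and put $x=\tau(z)$. Then $12z\sim3W_x$ if and only if
$$\frac{x-\alpha}{\beta-\alpha}\in\Bigl\{\frac13,\frac23\Bigr\}.$$

*Proof.* The vertices of $H$ with time in $(\alpha,\beta)$ form two components, one for each rail. Put $\lambda=3(\beta-x)/(\beta-\alpha)$, so $0<\lambda<3$. Let $\theta$ be the continuous function on $[\alpha,\beta]$ that vanishes at both ends, has slope $\lambda$ before $x$, and has slope $\lambda-3$ after $x$.

Define $\psi=\theta\circ\tau$ on the component of $z$, $\psi=-\theta\circ\tau$ on the other component, and $\psi=0$ elsewhere. Each vertex of the two stations has equally many edges to both components, so $\Delta\psi$ vanishes there. The vertex $z$ is the only vertex at time $x$ in its component, and $\mu(z)=2$. Hence
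$$\Delta\psi=6z-3(W_x-2z)=12z-3W_x.$$
By (F3), the equivalence holds exactly when $\lambda\in\{1,2\}$. ∎

Now consider a joint $\{u,v\}$ of type $J_\rho$ in a timed subdivision. Put $M=8$ for the central joint and $M=6$ otherwise. Then $16s$ meets the demands at $u$ and $v$ if and only if
$$Mu\sim Mv.\tag{7}$$
For a noncentral joint this follows from Lemma 8, since $3W_{\tau(u)}=6u+6v$. For the central joint it follows from $16s\sim4W_T=8u+8v$.

Let $d_1,\dots,d_4$ be the lengths of the four edges at $u$ that are not rungs. The corresponding edges at $v$ have the same lengths.

**Lemma 10.** If (7) holds, then either

- (i) $d_1=d_2=d_3=d_4$, or
- (ii) $\rho=1$ and the $d_i$ are $q,2q,2q,2q$ in some order, for some $q$.

Conversely, if (i) or (ii) holds, the rungs of this joint can be given integer lengths at least $\max_i d_i$ so that (7) holds, whatever the rung lengths at other joints.

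*Proof.* Let $r_1,\dots,r_\rho$ be the rung lengths. For $U>0$, let $\psi$ equal $U$ at $u$, $-U$ at $v$ and $0$ at all other vertices of $G$, and extend it linearly along edges. Then
$$\Delta\psi=\Bigl(\sum_{i=1}^4\frac U{d_i}+\sum_{j=1}^\rho\frac{2U}{r_j}\Bigr)(u-v).$$
By (F3), condition (7) holds if and only if, for some $U>0$, the $4+\rho$ summands are positive integers with sum $M$.

For $\rho=2$ and $\rho=4$ we have $M=4+\rho$. All summands must then be $1$, which gives (i). For $\rho=1$, five positive integers sum to $6$, so exactly one equals $2$. If this is the rung summand we get (i), and otherwise we get (ii).

For the converse, take $U=\max_i d_i$. In case (i) with $\rho=1$, give the rung length $U$. In all other cases give each rung length $2U$. ∎

### 5.5 Proof of Proposition 6

(a) The divisor is equivalent to $16s$, and $H$ is timed by Lemma 7. Every cell has a long rail, whose two vertices have distinct integer times. By Lemmas 8 and 9, the stations on either side of a cell therefore have times $\alpha$ and $\alpha+3q$ for a positive integer $q$. Call $q$ the *scale* of the cell. Long rails have their vertices at times $\alpha+q$ and $\alpha+2q$, and a short rail lies at one of these two times.

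A vertex of an adjacent joint has two edges to the cell. For a $P$ cell, their lengths are $(q,q)$ on both sides. For a $Q$ cell, they are $(q,q)$ on one side and $(q,2q)$ on the other. Lemma 10 now gives the following.

- Two $P$ cells separated by a single joint have the same scale.
- For a $Q$ cell of scale $q$, the $P$ cell on its $(q,q)$ side has scale $q$. The $P$ cell on its $(q,2q)$ side has scale $2q$, and the joint on that side must be a $J_1$.

In particular, the two cells next to the central joint have a common scale $\eta\ge1$.

Read either arm outwards from the centre. Across $J_2$ the scale of the $P$ cells stays the same. Across $J_2QJ_1$ it doubles, across $J_1QJ_2$ it halves, and across $J_1QJ_1$ it doubles or halves. So the scales of the $P$ cells, divided by $\eta$, form a run of the corresponding word.

Each $Q$ cell has the smaller of the scales of its two neighbouring $P$ cells. If the run has cost $C$, the arm therefore spans time $3\eta(1+C)$. Both arms span time $T$, so the two costs are equal. The edges $tt'$ have length $T\ge C$.

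(b) Take runs of common cost $C$. Choose an integer $\eta$ such that $\eta h$ is an integer at least $2$ for every height $h$ in either run. Give the $P$ cells these scales $\eta h$, and give each $Q$ cell the smaller of its two neighbouring scales.

Assign times so that a cell of scale $q$ spans time $3q$, with the vertices of its long rails at the two trisection points. Put each short rail at the trisection point nearer to the neighbouring $P$ cell of smaller scale. Both arms span time $T=3\eta(1+C)$. Give the edges $tt'$ and $t's$ length $T$, and give every other directed edge the time difference of its ends as its length.

Every joint satisfies (i) or (ii) of Lemma 10. Choose its rung lengths by that lemma. The resulting subdivision is timed and has all lengths at least $2$. The divisor $16s$ meets the demands at $s,t,t'$ by (4), in cells by Lemmas 8 and 9, and at joints by (7). ∎

## 6. Proofs of Theorems 1 and 2

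Put $G_{16}=G(w,w')$. For $k>16$, obtain $G_k$ by adding a vertex $o$ of demand $k-16$, joined to $s$ by $k+1$ parallel edges. Large bundles of parallel edges are also used to block chips in [8].

**Lemma 11.** Let $k>16$, let $H^+$ be a subdivision of $G_k$, and let $H$ be the subdivision of $G_{16}$ inside it. Some divisor of degree $k$ meets all demands on $H^+$ if and only if $16s$ meets all demands on $H$.

*Proof.* If $16s$ meets all demands on $H$, then $16s+(k-16)o$ does so on $H^+$.

Conversely, let $D$ have degree $k$ and meet all demands on $H^+$. Suppose $E$ and $E+\Delta f$ are effective divisors equivalent to $D$, with $f$ integer-valued. Then $f(s)=f(o)$. Otherwise all $k+1$ new paths would cross a cut as in (F6), each contributing flow at least $1$.

Let $\lambda$ be $0$ on $H$, equal to $1$ at $o$, and linear on the new paths. Then $\Delta\lambda$ is a multiple of $o-s$, so (1) gives $\sum_v\lambda(v)\Delta f(v)=0$. Hence
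$$\Lambda=\sum_v\lambda(v)E(v)$$
has the same value for all effective $E\sim D$. The demand at $o$ gives $\Lambda\ge k-16$.

Take $E\sim D$ with $E\ge16s$. Since $\lambda<1$ away from $o$, the remaining $k-16$ chips must all lie on $o$. Thus $E=16s+(k-16)o$.

For $z\in V(G_{16})$, choose an integer-valued $f$ with $E+\Delta f\ge\delta(z)z$. On each new path, $f$ is concave with equal end values. These paths therefore contribute at most $0$ to $\Delta f(s)$. It follows that $16s+\Delta_H(f|_H)\ge\delta(z)z$. ∎

Let $X_k(w,w')$ be obtained from $G_k^\delta$ by subdividing every edge of $G_k$ once. This graph is simple and has maximum degree $O(k)$. For fixed $k$ it has $O(1+|w|+|w'|)$ edges.

**Proof of Theorem 1.** Membership in NP is the main theorem of [5]. By Lemma 5, it suffices to show that $\operatorname{sdgon}(X_k(w,w'))\le k$ if and only if $w,w'$ have runs of equal cost.

Every subdivision of $X_k(w,w')$ is a subdivision of $G_k^\delta$. If one has divisorial gonality at most $k$, then Lemma 4(a), Lemma 11 (when $k>16$) and Proposition 6(a) give runs of equal cost.

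Conversely, given such runs, take the subdivision from Proposition 6(b). If $k>16$, add the edges $so$ with length $2$. Then attach the cliques. All edges of $G_k$ have length at least $2$, so the result is a subdivision of $X_k(w,w')$. By Lemmas 11 and 4(b), its divisorial gonality is at most $k$. ∎

**Proof of Theorem 2.** Take $w=w'=+^n$ and $X=X_{16}(w,w')$. This graph has $O(n)$ edges. Each word has a unique run, of cost $3(2^n-1)\ge2^n$. Hence $\operatorname{sdgon}(X)\le16$. Equality holds by (F1), since $X$ contains $K_{17}$.

By Lemma 4(a) and Proposition 6(a), in every optimal subdivision of $X$ the paths replacing the edges $tt'$ have length at least $2^n$. ∎

## 7. Proof of Theorem 3

As in [6, 7], we fix the slopes of the relevant functions and treat the edge lengths as unknowns. The systems of equations in those papers have variables for the chip positions of all the divisors involved. By using inequalities, we need the chip positions of only one divisor.

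Let $H$ be an optimal subdivision of $G$, and let $D$ be an effective divisor of degree $k$ reaching all its vertices. Let $G'$ be the subdivision of $G$ whose vertices are those of $G$ together with the support of $D$. It has $M\le m+k$ edges. The graph $H$ is a subdivision of $G'$, with lengths $\ell^0_e$, say.

For each $z\in V(G')$, fix an integer-valued $f_z$ with $D+\Delta f_z\ge z$. Replace each edge of $G'$ by two opposite arcs. For an arc $e$ from $x$ to $y$, let $a_z(e)$ be the flow of $f_z$ on the first step from $x$ along the corresponding path of $H$. By (F6), $|a_z(e)|\le k$. Since $D$ has no chips inside this path, $f_z$ is concave along it, and so
$$f_z(y)-f_z(x)\le a_z(e)\ell^0_e.$$
Thus $\ell^0$ satisfies the following system, which has one variable for each edge of $G'$:
$$\ell_e\ge1\ \text{ for all }e,\qquad \sum_{e\in Z}a_z(e)\ell_e\ge0\ \text{ for all }z\text{ and all directed cycles }Z.\tag{8}$$

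**Every integer solution of (8) gives an optimal subdivision.** Let $\ell$ be an integer solution, and fix $z$. The arc weights $a_z(e)\ell_e$ have no negative cycle. Shortest-path distances therefore give $p:V(G')\to\mathbb Z$ with
$$p(y)-p(x)\le a_z(e)\ell_e$$
for every arc $e$ from $x$ to $y$.

Subdivide $G'$ with lengths $\ell$. On an edge $e$ from $x$ to $y$, put $\nu=(p(y)-p(x))/\ell_e$. Extend $p$ along the path by steps of size $\lceil\nu\rceil$ followed by steps of size $\lfloor\nu\rfloor$, in the numbers needed to end at $p(y)$. This extension is integer-valued and concave.

The first step from $x$ is $\lceil\nu\rceil\le a_z(e)$. The first step from $y$ is $\lceil-\nu\rceil\le a_z(\bar e)$, where $\bar e$ is the opposite arc. So $\Delta p\ge\Delta f_z$ on $V(G')$, and $\Delta p\ge0$ elsewhere. Hence $D+\Delta p\ge z$. By (F2), $D$ reaches every vertex of the new subdivision.

**The system (8) has a small integer solution.** The inequality for a cycle $e,\bar e$ holds for one positive value of $\ell_e$, and hence for all. We may omit these inequalities. All remaining coefficients are integers of absolute value at most $k$.

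The polyhedron defined by (8) is nonempty and contains no line, so it has a vertex $\ell^*$. This vertex solves $A\ell^*=b$, where $A$ is a nonsingular $M\times M$ integer matrix with entries in $[-k,k]$, and $b\in\{0,1\}^M$.

Since $|\det A|\ge1$, the vector $|\det A|\,\ell^*$ also satisfies (8). By Cramer's rule and Hadamard's inequality, its entries are integers at most $(k\sqrt M)^M$. The corresponding optimal subdivision has at most $M(k\sqrt M)^M$ edges. Finally, $M\le m+k$ and $k\le|V(G)|\le m+1$, which gives the stated bound. ∎
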